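\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{The Cost of Convexity in Polynomial Approximation of Norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Can a norm always be approximated as well by a convex form as by a nonnegative one? The question goes back to
Barvinok and Veomett. For the worst case over all norms, a positive answer follows from an argument of
Lata\l a and Nayar. We prove that for individual norms the answer is negative, by a margin polynomial in the
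dimension. Let $\kappa_t(K)$ and $\gamma_t(K)$ be the best distortions with which nonnegative forms and convex
forms of degree at most $2t$ approximate a symmetric body $K\subset\R^d$. For an absolute constant $\alpha>0$,
\[
 \frac1{40}\Big(\frac dt\Big)^{\alpha}\le\sup_K\frac{\gamma_t(K)}{\kappa_t(K)}
 \le\sqrt{2e}\,\Big(\frac dt\Big)^{1/2},\qquad 2\le t\le d .
\]
We also give explicit bodies that a sum-of-squares quartic approximates within a factor $128$, while convex
forms need degree $\Theta(d)$ to reach any fixed distortion. No body needs a larger order of degree.

The proof adapts Li's support-size method for the cross-polytope. On an $\ell_4$-sum of $m$ blocks, we follow a
convex form as more and more blocks are resampled. Lagrange interpolation of this profile shows that a form of
degree far below $m$ hardly distinguishes two block distributions with the same moments through order five.
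Flat vectors on a finite Grassmannian supply a long chain of such pairs. Convexity makes the form decay slowly
along the chain, whereas the norm decays quickly.
\end{abstract}

\section{Introduction}

An ellipsoid approximating a symmetric convex body is itself a convex body. From degree four on, the sublevel
set of an approximating form can have dents, and the root of the form then fails to be a norm.
\emph{What is lost if dents are forbidden?}

Let $K\subset\R^d$ be an origin-symmetric convex body. The \emph{distortion} of a positive definite form $q$ of
degree $2t$ is $(\max_{\partial K}q/\min_{\partial K}q)^{1/(2t)}$. We compare
\begin{align*}
 \kappa_t(K)&=\text{the infimal distortion of positive definite forms of degree at most }2t,\\
 \gamma_t(K)&=\text{the infimal distortion of \emph{convex} positive definite forms of degree at most }2t .
\end{align*}
Both are nonincreasing in $t$. We have $\kappa_t\le\gamma_t$, with equality at $t=1$.

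\paragraph{One question and its two readings.}
Barvinok \cite{Bar} proved that $\kappa_t(K)\le\binom{d+t-1}{t}^{1/(2t)}$, which is at most $\sqrt{2ed/t}$ for
$t\le d$. His form is a sum of squares (SoS), but it is not shown to be convex. Barvinok and Veomett
\cite[Sec.~2.4]{BV} raised the question, restated by Ahmadi, de Klerk and Hall \cite[Sec.~3]{AKH}, whether every
norm can be approximated by convex forms with the same quality as by nonnegative forms. As a step toward it,
\cite{AKH} proves $\gamma_t(K)=O(d/t)$ for $t\le d$.

The \emph{uniform} reading asks whether $\gamma_t$ obeys Barvinok's bound. It does. This is a short consequence
of the Hadamard-power argument of Lata\l a and Nayar \cite{LN}, and we record it as
Proposition~\ref{prop:uniform} without claiming the argument as new. The \emph{body-by-body} reading asks
whether a good nonnegative approximation of $K$ can always be exchanged for a comparably good convex one,
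possibly at the price of a moderately higher degree. That reading is our subject.

\paragraph{The cost of convexity.}
The exchange can fail in distortion and in degree.

\begin{theorem}[Informal version of Corollaries \ref{cor:gap} and \ref{cor:degree}]
For $2\le t\le d$, the largest possible ratio $\gamma_t(K)/\kappa_t(K)$ is $(d/t)^{\Theta(1)}$, up to constant
factors. Moreover, there are bodies $K_d\subset\R^d$ with
\[
 \kappa_2(K_d)\le128,\qquad \gamma_t(K_d)\ge c\log(d/t)\quad(2\le t\le d),
\]
where $c>0$ is absolute.
\end{theorem}

Degree $O(d)$ gives constant distortion for every body. So convexity can raise the degree needed for constant
distortion from four to the largest possible order.

\paragraph{How high degree is neutralized.}
Our starting point is Li's proof that the cross-polytope forces the rate $\sqrt{d/t}$ \cite{Li}. He averages a
form over signed permutations and evaluates it on flat vectors. What remains is a low-degree profile in the
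support size, and Lagrange interpolation lets small supports control large ones. His bound applies to all
nonnegative forms, so as it stands it cannot separate $\gamma_t$ from $\kappa_t$.

We work in an $\ell_4$-sum of $m$ copies of a space $E$, and take as support size the number of blocks in which
one distribution has been replaced by another. Interpolating this profile directly costs a factor exponential
in $t$, which is too much. However, if the two distributions share their moments through order five and
$t\ll m$, then the profile is very close to a polynomial of degree only $\delta t$. Convexity keeps the profile
almost unchanged on small supports. Extrapolation from there to full support is now cheap.

\paragraph{How the body is chosen.}
The coordinates of $E$ are the points of a finite metric space. Its norm is comparable to the fourth root of
$\sum_{a,b}x_a^2x_b^2\rho(a,b)^{-s}$, where $\rho$ is the distance truncated below at one. Take two clusters,
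each with internal distances $2r$, at distance $r$ from one another. Convexity bounds the flat vector on their
union by twice the flat vector on one cluster. Low moments, on the other hand, only count pairs, and the union
has as many pairs at distance $r$ as a cluster with internal distances $r$. A convex form therefore decreases
only by a small factor between scales $r$ and $2r$. For large $s$ the norm decreases much faster, and the
discrepancy compounds over the scales. In outline:
\[
\begin{array}{ccccc}
\text{convex form}&\xrightarrow{\text{resample}}&\text{support-size profile}
 &\xrightarrow{\text{interpolate}}&\text{only low moments matter},\\[1mm]
\text{Grassmannian}&\xrightarrow{\text{average}}&\text{flat vectors at }J\text{ scales}
 &\xrightarrow{\text{iterate}}&\text{distortion exponential in }J .
\end{array}
\]

\paragraph{Related work and scope.}
Norms defined by forms were studied by Reznick \cite{Rez} and in \cite{AKH}. Blekherman \cite{Ble} showed that
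convex forms need not be SoS; our examples concern the opposite comparison. Colbrook's proof of Kro\'o's
conjecture \cite{Col} treats a fixed body as the degree tends to infinity, whereas here the degree is at most
of the order of the dimension.

Besides the method of \cite{Li}, we use three older ideas. Comparing distributions with matched moments is
Lindeberg's replacement principle. The rigidity of polynomials along disjoint blocks of $\ell_p$ goes back to
Pe\l czy\'nski \cite{Pel} and to Bonic and Frampton \cite{BF}. The energy inequality \eqref{eq:energy} is a
relative of the weak maximum principle for quasi-metric kernels; see \cite{QV}. We prove the versions we need.
The contributions of this paper are the transfer estimate for degrees proportional to $m$, the chain of flat
vectors, and the resulting quantitative separation. We do not determine the optimal exponent $\alpha$.

\paragraph{Organization.}
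Section~\ref{sec:prelim} sets up the averaged norm and the grid estimate. Section~\ref{sec:results} states the
results. Section~\ref{sec:obstruction} proves the transfer estimate, and Section~\ref{sec:construction} builds
the body and runs the chain. Section~\ref{sec:discussion} discusses the limits of the method.
Appendix~\ref{app} contains the deferred proofs.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Convex forms and block sums.}
If $q$ is a convex positive definite form of degree $2t$, then $q^{1/(2t)}$ is a norm: it is homogeneous, and
its unit ball $\{q\le1\}$ is a symmetric convex body. For a finite-dimensional normed space $E$, we write
$\ell_4^m(E)$ for $E^m$ with the norm $\norm y=(\sum_i\norm{y_i}^4)^{1/4}$. Throughout, $t\ge2$ and $q$ is a
convex form of degree $2t$ on $\ell_4^m(E)$ satisfying
\begin{equation}\label{eq:sandwich}
 \norm y\le q(y)^{1/(2t)}\le D\norm y .
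\end{equation}

\paragraph{The averaged norm.}
Let $\xi$ be a random vector in $E$ taking finitely many values, and let $\xi_1,\dots,\xi_m$ be independent
copies. Put
\[
 N(\xi)=m^{-1/4}\big(\E\,q(\xi_1,\dots,\xi_m)\big)^{1/(2t)} .
\]
This depends only on the law of $\xi$. For a finitely supported measure $\nu\ge0$ of mass at most one, $N(\nu)$
refers to the law obtained by putting the missing mass at the origin.

\begin{fact}\label{fact:N}
The averaged norm has the following properties.
\begin{enumerate}
\item[(a)] $N(\xi+\xi')\le N(\xi)+N(\xi')$, for any joint law of $\xi$ and $\xi'$.
\item[(b)] If $\nu,\nu'$ are invariant under $x\mapsto-x$ and $\nu+\nu'$ has mass at most one, then
$N(\nu)\le N(\nu+\nu')\le N(\nu)+N(\nu')$.
\item[(c)] If $\norm\xi\le R$, then $N(\xi)\le DR$. If also $\Pr(\xi\ne0)\le\eta$ and $t\le\eta m$, then
$N(\xi)\le DR(2\eta)^{1/4}$.
\item[(d)] If $\norm\xi=R$ with probability $w$ and $\xi=0$ otherwise, then $N(\xi)\ge Rw^{1/4}$.
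\end{enumerate}
\end{fact}

\begin{proof}
Part (a) is the triangle inequality for $q^{1/(2t)}$ followed by Minkowski's inequality. For (b), realize
$\nu,\nu'$ by vectors $\xi,\xi'$ that are never both nonzero. Then $\xi+\xi'$ and $\xi-\xi'$ both realize
$\nu+\nu'$, and $\xi$ is their average. Now apply (a).

The first bound in (c) follows from \eqref{eq:sandwich}. For the second, let $Z$ count the nonzero $\xi_i$.
Expand $Z^t$ as a sum over $t$-tuples of indices and sum over one index at a time. Repeated indices contribute
at most $t$ and new ones at most $\eta m$, so $\E Z^t\le(\eta m+t)^t\le(2\eta m)^t$. Hence
\[
 m^{1/4}N(\xi)\le DR\,(\E Z^{t/2})^{1/(2t)}\le DR\,(2\eta m)^{1/4}.
\]
For (d), use the lower bound in \eqref{eq:sandwich} and Jensen's inequality $\E Z^{t/2}\ge(wm)^{t/2}$.
\end{proof}

\paragraph{Interpolation on a grid.}
The next estimate plays the role of the reciprocal-grid lemma in \cite{Li}.

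\begin{fact}\label{fact:grid}
Let $0<\eta\le1$. If a real polynomial has degree at most $h$ and absolute value at most one on $[0,\eta]$, then
the absolute values of its coefficients sum to at most $(11/\eta)^h$.
\end{fact}

\begin{proof}
The case $h=0$ is clear. Otherwise interpolate at $i\eta/h$, $0\le i\le h$. The numerator of the $i$th Lagrange
basis polynomial has absolute coefficient sum at most $2^h$. Its denominator has absolute value
$(\eta/h)^h\,i!\,(h-i)!$. Summing over $i$ gives $(4h/\eta)^h/h!\le(4e/\eta)^h$.
\end{proof}

\section{Main results}\label{sec:results}

\subsection{The separation}

One family of examples yields all the lower bounds. The parameter $\Lambda$ measures the nonconvexity of the
quartic, and $J$ counts the scales over which it accumulates.

\begin{theorem}[Separation]\label{thm:main}
Let $J\ge7$ be an integer and $\Lambda\ge40$ a real number. For every $d$ there are a norm on $\R^d$, with unit
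ball $K$, and an SoS quartic form $P$ such that
\[
 \norm y^4\le P(y)\le(2\Lambda)^4\norm y^4\qquad(y\in\R^d)
\]
and
\[
 \gamma_t(K)\ge\Lambda^{(J-5)/2}\qquad\text{whenever}\quad 2\le t\le d\,\Lambda^{-8^J}.
\]
\end{theorem}

Fixing $J$ and letting $\Lambda$ grow gives a polynomial gap.

\begin{corollary}[The cost in distortion]\label{cor:gap}
Let $\alpha=8^{-9}$. For $2\le t\le d$, the supremum over symmetric convex bodies in $\R^d$ satisfies
\[
 \frac1{40}\Big(\frac dt\Big)^\alpha\le\sup_K\frac{\gamma_t(K)}{\kappa_t(K)}\le\sqrt{\frac{2ed}t}.
\]
\end{corollary}

Fixing $\Lambda$ and letting $J$ grow gives the degree law.

\begin{corollary}[The cost in degree]\label{cor:degree}
There are an absolute constant $c>0$ and symmetric convex bodies $K_d\subset\R^d$ with the following properties.
\begin{enumerate}
\item An SoS quartic approximates $K_d$ with distortion at most $128$.
\item $\gamma_t(K_d)\ge c\log(d/t)$ for $2\le t\le d$.
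\item For each fixed $D>1$, the least $t$ with $\gamma_t(K_d)\le D$ is $\Theta_D(d)$.
\end{enumerate}
\end{corollary}

\subsection{The two ingredients}

The first lemma holds for an arbitrary block space $E$. It is the only place where the degree of $q$ must be
very small compared with $m$.

\begin{lemma}[Transfer between matching laws]\label{lem:transfer}
Let $\mu_0,\mu_1$ be finitely supported probability measures on $\{x\in E:\norm x\le2\}$ that give the same
integral to every polynomial of degree at most five. If $\delta,\eta\in(0,1)$ and
$t/m\le(\eta/50)^{4/\delta}$, then
\[
 N(\mu_1)\le(11/\eta)^{\delta/2}\big(N(\mu_0)+7D\eta^{1/4}\big).
\]
\end{lemma}

\begin{proof}[Proof idea]
Replace each block with probability $\lambda$. The coefficient of $\lambda^j$ in the expected value of $q$ sees
only monomials of degree at least six in each of $j$ blocks. In an $\ell_4$-sum these are so small that the
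terms with $j>\delta t$ can be discarded. Then extrapolate from $\lambda\le\eta$ to $\lambda=1$.
\end{proof}

The second lemma supplies the matching laws. Given a finite group $G$ acting on $E$, let $[x]$ denote the law of
$gx$ for a uniformly random $g\in G$.

\begin{lemma}[A chain of flat vectors]\label{lem:chain}
Let $J\ge2$, let $k-1$ be a prime power, and put $T=k^{1/(4J)}$ and $\theta=1-1/k$. There are a normed space
$E$ of dimension at most $k^{2\cdot4^J}$, a finite group $G\ni-I$ of linear isometries of $E$, and vectors
$e_*,f_1,\dots,f_J$ of norm at most one, together with vectors $f_j'\in Gf_j$, such that:
\begin{enumerate}
\item[(i)] some SoS quartic $p$ satisfies $\norm x^4\le p(x)\le2T^4\norm x^4$;
\item[(ii)] $\norm{f_1}^4\ge T^{-8}/2$ and $\norm{f_J}^4\le2/k$;
\item[(iii)] for $1\le j<J$, the two measures
\begin{equation}\label{eq:match}
 2[f_j]+2\theta[f_{j+1}]\qquad\text{and}\qquad\theta[f_{j+1}+f_{j+1}']+2k\,[e_*/\sqrt k]
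\end{equation}
give the same integral to every polynomial of degree at most five that vanishes at the origin.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof idea]
Index the coordinates by the points of a finite Grassmannian. After averaging, a quartic records only how many
pairs of coordinates lie at each distance. The two rulings of a quadric give the required pair of clusters.
\end{proof}

\subsection{The universal bound and an application}

\begin{proposition}[After Lata\l a and Nayar]\label{prop:uniform}
For every symmetric convex body $K\subset\R^d$ and every $t\ge1$,
\[
 \gamma_t(K)\le\binom{d+t-1}{t}^{1/(2t)} .
\]
\end{proposition}

Li's theorem states that the cross-polytope has $\kappa_t\ge\sqrt{d/(2et)}$ for $t\le d$. Thus $\sup_K\gamma_t$
and $\sup_K\kappa_t$ have the same order in this range, and the cost of convexity is invisible in the worst
case.

The cost does appear in stability analysis. Call a positive definite form $q$ a \emph{Lyapunov form} for a set
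$\mathcal A$ of matrices if $q(Ay)\le q(y)$ for all $A\in\mathcal A$ and all $y$.

\begin{corollary}\label{cor:lyap}
There are compact sets $\mathcal A_d$ of $d\times d$ matrices and positive definite SoS quartics $P_d$ with
$P_d(Ay)\le P_d(y)/5$ for all $A\in\mathcal A_d$ and $y\in\R^d$, such that every convex Lyapunov form for
$\mathcal A_d$ has degree $\Omega(d)$.
\end{corollary}

\section{The obstruction: from a convex form to a short profile}\label{sec:obstruction}

This section proves Lemma~\ref{lem:transfer}. Interpolation is used twice: in the amplitude of the resampled
blocks, to shorten the profile, and in their proportion, to extrapolate it. Note that the hypothesis implies
$t\le\eta m$ and $t\le m/4$.

\subsection{Shortening the profile}

Put $\Delta=\mu_1-\mu_0$ and $\mu_\lambda=\mu_0+\lambda\Delta$. For $0\le\lambda\le1$, define
\[
 g(\lambda)=N(\mu_\lambda)^{2t}=m^{-t/2}\int q\,d\mu_\lambda^{\otimes m}=\sum_{j=0}^m g_j\lambda^j .
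\]
For $S\subset\{1,\dots,m\}$, let $y^{S,\tau}$ be the vector $y$ with its blocks in $S$ multiplied by $\tau$. Set
\[
 R_S(\tau)=\int q(y^{S,\tau})\prod_{i\in S}d\Delta(y_i)\prod_{i\notin S}d\mu_0(y_i).
\]
Expanding the product measure gives $g_j=m^{-t/2}\sum_{|S|=j}R_S(1)$.

Fix $S$ with $|S|=j\ge1$. The polynomial $R_S$ has degree at most $2t$. Since $\Delta$ annihilates polynomials
of degree at most five, a monomial of $q$ contributes only if it has degree at least six in every block of $S$.
So $\tau^{6j}$ divides $R_S$. In particular, $g_j=0$ for $j>t/3$.

Let $\Theta=(m/j)^{1/4}\ge1$. For $0\le\tau\le\Theta$ and $y$ in the support of the measure,
\[
 \norm{y^{S,\tau}}^4\le16(m+j\Theta^4)=32m .
\]
The total variation of $\Delta$ is at most two, so \eqref{eq:sandwich} gives
$|R_S(\tau)|\le2^jD^{2t}(32m)^{t/2}$ on $[0,\Theta]$. Apply Fact~\ref{fact:grid} to
$\tau\mapsto R_S(\Theta\tau)$ on $[0,1]$. Because only powers $\tau^i$ with $i\ge6j$ occur,
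\[
 |R_S(1)|\le\Theta^{-6j}\,11^{2t}\,2^jD^{2t}(32m)^{t/2}.
\]
There are at most $(em/j)^j$ sets $S$, and $\Theta^{-6j}=(j/m)^{3j/2}$. For $1\le j\le t/3$ we obtain
\begin{equation}\label{eq:coeff}
 |g_j|\le(2e)^j\Big(\frac jm\Big)^{j/2}\big(11\cdot32^{1/4}D\big)^{2t}
 \le(35D)^{2t}\Big(\frac tm\Big)^{j/2},
\end{equation}
using $11\cdot32^{1/4}(2e)^{1/6}<35$. The smallness of sixth powers has outweighed the number of choices of
$S$. Summing the geometric series,
\begin{equation}\label{eq:tail}
 \sum_{j>\delta t}|g_j|\le2(35D)^{2t}\Big(\frac tm\Big)^{\delta t/2}
 \le\Big(50D\Big(\frac tm\Big)^{\delta/4}\Big)^{2t}\le(D\eta)^{2t}.
\end{equation}

\subsection{Extrapolating from small supports}

Put $B=\max_{0\le\lambda\le\eta}N(\mu_\lambda)$. For $\lambda\le\eta$, couple $\mu_\lambda$ with $\mu_0$ so that
the two vectors differ with probability at most $\eta$. Their difference has norm at most four. By
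Fact~\ref{fact:N}(a) and (c),
\begin{equation}\label{eq:small}
 B\le N(\mu_0)+4D(2\eta)^{1/4}\le N(\mu_0)+5D\eta^{1/4}.
\end{equation}
This is where the proof of the lemma uses convexity.

Let $\widehat g(\lambda)=\sum_{j\le\delta t}g_j\lambda^j$. By \eqref{eq:tail},
$|g-\widehat g|\le(D\eta)^{2t}$ on $[0,1]$. Hence $|\widehat g|\le B^{2t}+(D\eta)^{2t}$ on $[0,\eta]$.
Fact~\ref{fact:grid}, with $h=\lfloor\delta t\rfloor$, now gives
\[
 g(1)\le|\widehat g(1)|+(D\eta)^{2t}\le(11/\eta)^{\delta t}\big(B^{2t}+2(D\eta)^{2t}\big).
\]
Taking $2t$-th roots yields $N(\mu_1)\le(11/\eta)^{\delta/2}(B+2D\eta)$. Together with \eqref{eq:small}, this
proves Lemma~\ref{lem:transfer}.\qed

\section{The construction and its chain of scales}\label{sec:construction}

\subsection{A quartic that is almost a norm}

We begin the proof of Lemma~\ref{lem:chain}. Let $\F$ be the field with $k-1$ elements and put $n=2^J$. Let $V$
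be the set of $n$-dimensional subspaces of $\F^{2n}$. Each is the row space of an $n\times2n$ matrix, so
$|V|\le k^{2n^2}=k^{2\cdot4^J}$. Give $V$ the Grassmann metric
\[
 \operatorname{dist}(a,b)=n-\dim(a\cap b).
\]
The group $\mathrm{GL}_{2n}(\F)$ acts by isometries. It is transitive on the ordered pairs at any given
distance, as one sees by extending a basis of $a\cap b$.

Put $\rho=\max\{1,\operatorname{dist}\}$, which also satisfies the triangle inequality. Choose $s>0$ with
$2^s=T^4$, so that $n^s=k$. Define
\[
 M(u,v)=\sum_{a,b\in V}\frac{u_av_b}{\rho(a,b)^s},\qquad
 p(x)=M(x^2,x^2)=\sum_{a,b\in V}\frac{(x_ax_b)^2}{\rho(a,b)^s},
\]
where $x^2$ is the coordinatewise square. The form $p$ is SoS and positive definite. Let $E$ be $\R^V$ with unit
ball $\operatorname{conv}\{p\le1\}$. Then $\norm x^4\le p(x)$.

\emph{The energy inequality.} We claim that
\begin{equation}\label{eq:energy}
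 M(u,v)\le2^s\big(M(u,u)+M(v,v)\big)\qquad\text{for }u,v\ge0 .
\end{equation}
For $r>0$ write
\[
 I_r(u,v)=\sum_{\rho(a,b)\le r}u_av_b,\qquad
 U_a=\sum_{a':\,\rho(a,a')\le2r}u_{a'},\qquad
 W_b=\sum_{b':\,\rho(b,b')\le2r}v_{b'} .
\]
Fix $b$ and let $S_b=\{a:\rho(a,b)\le r,\ U_a\le W_b\}$. If $a\in S_b$, then every $a'\in S_b$ satisfies
$\rho(a,a')\le2r$, so
\[
 \sum_{a'\in S_b}u_{a'}\le U_a\le W_b .
\]
Thus the pairs with $U_a\le W_b$ contribute at most $\sum_bv_bW_b=I_{2r}(v,v)$ to $I_r(u,v)$. By symmetry, the
other pairs contribute at most $I_{2r}(u,u)$. Since $M=\int_0^\infty I_r\,s\,r^{-s-1}\,dr$, integrating in $r$
proves \eqref{eq:energy}.

\emph{Proof of (i).} Let $x=\sum_i\lambda_ix^{(i)}$ be a convex combination of points with $p(x^{(i)})\le1$.
Coordinatewise, $x^2\le\sum_i\lambda_i(x^{(i)})^2$. The coefficients of $M$ are positive, so \eqref{eq:energy}
gives
\[
 p(x)\le\sum_{i,l}\lambda_i\lambda_l\,M\big((x^{(i)})^2,(x^{(l)})^2\big)\le2^{s+1}=2T^4 .
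\]
Homogeneity completes the proof of (i).

\subsection{Flat vectors on two rulings}

Let $G$ be generated by the coordinate sign changes of $\R^V$ and the permutations induced by
$\mathrm{GL}_{2n}(\F)$. It preserves $p$, and hence the norm. By sign invariance and transitivity on pairs, the
$G$-invariant polynomials of degree at most five are spanned by
\begin{equation}\label{eq:invariants}
 1,\qquad |x|^2=\sum_ax_a^2,\qquad
 z_r(x)=\sum_{\operatorname{dist}(a,b)=r}x_a^2x_b^2\quad(0\le r\le n),
\end{equation}
where the last sum is over ordered pairs.

For $1\le j\le J$, put $r=2^{j-1}$ and decompose
\[
 \F^{2n}=(\F^2\otimes\F^2\otimes\F^r)\oplus H\oplus H',\qquad \dim H=\dim H'=n-2r .
\]
Each of the $k$ lines $\ell\subset\F^2$ gives two points of $V$:
\[
 a_\ell=(\ell\otimes\F^2\otimes\F^r)\oplus H,\qquad b_\ell=(\F^2\otimes\ell\otimes\F^r)\oplus H .
\]
Distinct $a_\ell$ intersect in $H$, and so do distinct $b_\ell$. Also
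$a_\ell\cap b_{\ell'}=(\ell\otimes\ell'\otimes\F^r)\oplus H$. So each family has internal distances $2^j$, and
every distance between the two families is $2^{j-1}$.

Let $f_j$ equal $k^{-1/2}$ on the points $a_\ell$ and zero elsewhere. Define $f_j'$ in the same way from the
points $b_\ell$. Exchanging the first two tensor factors shows that $f_j'\in Gf_j$. Let $e_*$ be any coordinate
vector, so that $p(e_*)=1$.

\emph{Proof of (ii).} Counting pairs gives
\[
 p(f_j)=\theta\,T^{-4j}+\frac1k\le1 .
\]
In particular $\norm{f_j}\le1$, $p(f_1)\ge T^{-4}$ and $p(f_J)\le2/k$. Now (ii) follows from (i).

\emph{Proof of (iii).} Both measures in \eqref{eq:match} are $G$-invariant, so it suffices to test the
nonconstant polynomials in \eqref{eq:invariants}. Both give $|x|^2$ the integral $2+2\theta$. Write
$z=(z_0,\dots,z_n)$, and let $\mathbf 1_r$ be the unit vector in position $r$. Then
\[
 z(f_j)=\theta\,\mathbf 1_{2^j}+\frac1k\mathbf 1_0,\qquad
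 z(f_{j+1}+f_{j+1}')=2\cdot\mathbf 1_{2^j}+2z(f_{j+1}),\qquad
 z(e_*/\sqrt k)=\frac1{k^2}\mathbf 1_0 .
\]
Hence both measures give $z$ the integral $2\theta\,\mathbf 1_{2^j}+(2/k)\mathbf 1_0+2\theta z(f_{j+1})$. This
finishes the proof of Lemma~\ref{lem:chain}.\qed

\subsection{Running the chain}

\begin{proposition}\label{prop:run}
Let $E$ be the space of Lemma~\ref{lem:chain}, and assume $T\ge40$. If $t\ge2$, $m\ge k^{240J}t$, and a convex
form of degree $2t$ on $\ell_4^m(E)$ satisfies \eqref{eq:sandwich}, then $D\ge T^{(J-5)/2}$.
\end{proposition}

\begin{proof}
Set
\[
 w=\frac1{4k},\qquad\eta=\frac1{k^2},\qquad\delta=\frac1{20J},\qquad\psi_j=N(w[f_j]).
\]
Since $k\ge50$, we have $t/m\le(50k^2)^{-80J}=(\eta/50)^{4/\delta}$. The loss in Lemma~\ref{lem:transfer} is
\[
 L=(11/\eta)^{\delta/2}=11^{1/(40J)}T^{1/5},\qquad\text{and}\qquad 2L\le3T^{1/5}\le T^{1/2}.
\]

\emph{One step.} Fix $1\le j<J$. Multiply both measures in \eqref{eq:match} by $w$; each then has mass at most
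one. Add mass at the origin to obtain probability measures, $\mu_1$ from the first and $\mu_0$ from the second.
They are supported in the ball of radius two and agree on polynomials of degree at most five.

Fact~\ref{fact:N}(b) gives $\psi_j\le N(\mu_1)$. Parts (b) and (c) give
\[
 N(\mu_0)\le N\big(w[f_{j+1}+f_{j+1}']\big)+Dk^{-1/2}\le2\psi_{j+1}+Dk^{-1/2}.
\]
For the last inequality, apply part (a) to the pair that equals $(gf_{j+1},gf_{j+1}')$, with $g\in G$ uniform,
with probability $w$, and equals $(0,0)$ otherwise. With $\beta=8Dk^{-1/2}$, Lemma~\ref{lem:transfer} now yields
$\psi_j\le L(2\psi_{j+1}+\beta)$. As $L\ge1$,
\begin{equation}\label{eq:step}
 \psi_j+\beta\le2L(\psi_{j+1}+\beta)\le T^{1/2}(\psi_{j+1}+\beta).
\end{equation}

\emph{The two ends.} We have $t\le wm$. By Lemma~\ref{lem:chain}(ii) and Fact~\ref{fact:N}(c),(d),
\[
 \psi_J\le D(2/k)^{1/4}(2w)^{1/4}=Dk^{-1/2},\qquad
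 \psi_1\ge(wT^{-8}/2)^{1/4}\ge\tfrac12k^{-1/4}T^{-2}.
\]
Iterating \eqref{eq:step} gives
\[
 \tfrac12k^{-1/4}T^{-2}\le T^{(J-1)/2}\cdot9Dk^{-1/2}.
\]
Since $k^{1/4}=T^J$, we conclude that $D\ge T^{(J-3)/2}/18\ge T^{(J-5)/2}$.
\end{proof}

\section{Discussion}\label{sec:discussion}

\paragraph{Why the loss accumulates only for convex forms.}
The chain alternates two moves: splitting a vector into two, and replacing a law by another with the same low
moments. The norm respects the first move but need not respect the second. The quartic $p$ respects the second
exactly, but can violate the first by a factor of order $T$. A convex form of low degree nearly respects both,
so it cannot follow the norm across many scales.

\paragraph{The role of the fourth power.}
In \eqref{eq:coeff}, choosing $j$ blocks costs about $(m/j)^j$, and vanishing to order six gains
$(j/m)^{6j/4}$. The gain wins because six exceeds four. The estimate depends on $t/m$ rather than on $t$ alone,
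which is what allows the lower bound to reach degrees proportional to the dimension.

\paragraph{What remains open.}
The exponent in Corollary~\ref{cor:gap} is very small, mainly because the Grassmannian is large. We do not know
the optimal exponent. When $\kappa_2$ is bounded by a constant, our lower bound on $\gamma_t$ is only
logarithmic, and we do not know whether it can be a power of $d/t$. Finally, the proof uses homogeneity when it
takes $2t$-th roots, so it does not cover sublevel sets of inhomogeneous convex polynomials.

\begin{thebibliography}{99}
\bibitem{AKH} A.~A.~Ahmadi, E.~de~Klerk and G.~Hall, Polynomial norms, \emph{SIAM J. Optim.} 29 (2019);
arXiv:1704.07462.
\bibitem{Bar} A.~Barvinok, Approximating a norm by a polynomial, in \emph{Geometric Aspects of Functional
Analysis}, Lecture Notes in Math. 1807, Springer, 2003.
\bibitem{BV} A.~Barvinok and E.~Veomett, The computational complexity of convex bodies, in \emph{Surveys on
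Discrete and Computational Geometry}, Contemp. Math. 453, AMS, 2008.
\bibitem{Ble} G.~Blekherman, Convex forms that are not sums of squares, preprint, 2009.
\bibitem{BF} R.~Bonic and J.~Frampton, Smooth functions on Banach manifolds, \emph{J. Math. Mech.} 15 (1966).
\bibitem{Col} M.~J.~Colbrook, Homogeneous polynomial approximation on symmetric convex bodies: A proof of
Kro\'o's conjecture, arXiv:2610.38877, 2026.
\bibitem{LN} R.~Lata\l a and P.~Nayar, Hadamard products and bounds on moments of random vectors,
\emph{Adv. Math.} 375 (2020).
\bibitem{Li} X.~Li, Low-degree polynomial approximation of the cross-polytope, arXiv:2609.17614, 2026.
\bibitem{Pel} A.~Pe\l czy\'nski, A property of multilinear operations, \emph{Studia Math.} 16 (1957).
\bibitem{QV} S.~Quinn and I.~E.~Verbitsky, A sublinear version of Schur's lemma and elliptic PDE,
\emph{Anal. PDE} 11 (2018).
\bibitem{Rez} B.~Reznick, Banach spaces with polynomial norms, \emph{Pacific J. Math.} 82 (1979).
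\end{thebibliography}

\appendix
\section{Deferred proofs}\label{app}

\subsection{Assembly of the separation theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $k$ so that $k-1$ is a power of two and $\Lambda^{4J}\le k\le2\Lambda^{4J}$. Then
$\Lambda\le T\le2^{1/28}\Lambda$. Take $E$ and $p$ from Lemma~\ref{lem:chain}, and put
$m=\lfloor d/\dim E\rfloor$. Identify $\R^d$ with the $\ell_4$-sum of $m$ copies of $E$ and $d-m\dim E$ copies
of $\R$. Let $P$ be the sum of $p$ over the copies of $E$, plus the fourth powers of the other coordinates.
Since $2T^4\le(2\Lambda)^4$, this SoS quartic has the required bounds.

Suppose $2\le t\le d\Lambda^{-8^J}$. For $J\ge7$,
\[
 2k^{240J}\dim E\le k^{1+240J+2\cdot4^J}\le k^{4^{J+1}}\le\Lambda^{(4J+1)4^{J+1}}\le\Lambda^{8^J}\le d/t .
\]
Hence $m\ge d/(2\dim E)\ge k^{240J}t$.

Consider a convex positive definite form of degree at most $2t$ and distortion $D$. If it is quadratic, square
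it; this preserves convexity and distortion. Its degree is now $2t'$ with $2\le t'\le t$. After scaling, its
restriction to $\ell_4^m(E)$ satisfies \eqref{eq:sandwich} with $t'$ in place of $t$.
Proposition~\ref{prop:run} gives $D\ge T^{(J-5)/2}\ge\Lambda^{(J-5)/2}$.
\end{proof}

\subsection{The universal bound}

\begin{proof}[Proof of Proposition~\ref{prop:uniform}]
Put $R=\binom{d+t-1}{t}$. Take finitely many points $x_i\in\partial K$ and weights $w_i\ge0$ summing to one.
Choose $a_i$ in the polar body $K^\circ$ with $a_i\cdot x_i=1$. The matrix with entries
$B_{ij}=\sqrt{w_iw_j}\,(a_i\cdot x_j)^t$ has trace one. Its rank is at most $R$, the dimension of the space of
forms of degree $t$. Therefore
\[
 1=(\operatorname{tr}B)^2\le R\sum_{i,j}B_{ij}^2\le R\max_{a\in K^\circ}\sum_jw_j(a\cdot x_j)^{2t}.
\]
Finitely supported probability measures are weakly dense among those on $\partial K$. The minimax theorem thus
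gives a probability measure $\sigma$ on $K^\circ$ for which $q(x)=\int(a\cdot x)^{2t}\,d\sigma(a)$ is at least
$1/R$ on $\partial K$. This form is convex, and it is at most one on $\partial K$.
\end{proof}

\subsection{The three corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:gap}]
The upper bound follows from $\kappa_t\ge1$, Proposition~\ref{prop:uniform}, and
$\binom{d+t-1}{t}\le(2ed/t)^t$. For the lower bound put $\Lambda=(d/t)^\alpha$. If $\Lambda<40$, use
$\gamma_t\ge\kappa_t$. Otherwise Theorem~\ref{thm:main} with $J=9$ gives a body with
$\kappa_t\le\kappa_2\le2\Lambda$ and $\gamma_t\ge\Lambda^2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:degree}]
For each $J\ge7$ with $d_J=\lfloor2^{-J}d\rfloor\ge1$, take the space of Theorem~\ref{thm:main} with
$\Lambda=64$ and dimension $d_J$. Form the $\ell_4$-sum of these spaces, add copies of $\R$ to reach dimension
$d$, and let $K_d$ be the unit ball. Adding the quartics gives an SoS form $P_d$ with
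$\norm y^4\le P_d(y)\le128^4\norm y^4$. This proves part 1.

For part 2, suppose first that $d/t\ge64^{2\cdot8^7}$. Let $J$ be the largest integer with
$64^{2\cdot8^J}\le d/t$. Then $d_J/t\ge2^{-J-1}d/t\ge64^{8^J}$. Restricting forms to the $J$th summand gives
\[
 \gamma_t(K_d)\ge64^{(J-5)/2}=8^{J-5},\qquad\text{while}\qquad\log(d/t)<2\cdot8^{J+1}\log64 .
\]
This is the claim. For smaller $d/t$ it follows from $\gamma_t\ge1$ after decreasing $c$.

Part 2 and $\gamma_1\ge\gamma_2$ give the lower bound in part 3. For the upper bound take $t=Cd$ with $C$ a
positive integer. Proposition~\ref{prop:uniform} and $\binom{d+t-1}{t}\le(e(1+C))^d$ give
$\gamma_t\le(e(1+C))^{1/(2C)}$, which tends to one as $C\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lyap}]
Let $\mathcal A_d=\{xa^\top/200:x\in K_d,\ a\in K_d^\circ\}$, with $K_d$ and $P_d$ as above. For
$A\in\mathcal A_d$,
\[
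 P_d(Ay)\le(128/200)^4\norm y^4\le P_d(y)/5 .
\]
Let $q$ be a Lyapunov form and let $x,y\in\partial K_d$. Choosing $a\in K_d^\circ$ with $a\cdot y=1$ gives
$q(x/200)\le q(y)$. So $q$ has distortion at most $200$. If $q$ is convex, part 3 of
Corollary~\ref{cor:degree} shows that its degree is $\Omega(d)$.
\end{proof}

\end{document}
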